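# Continuous Variable Quantum Repeaters with Distance-Independent Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Ralph proposed a quantum repeater that protects any optical encoding against loss. Its cost is polynomial in distance if the noiseless amplifiers are ideal, and it leaves a fixed residual loss. We construct a repeater from Gaussian optics, photon counting and memories whose mean cost per link does not depend on distance. It transmits every state of mean photon number at most $E$, with error $\epsilon$, using about $(2/\eta)\log_2(E/\epsilon^2)$ channel uses on each link of transmission $\eta$. The number of local operations is of the same order. We prove that no repeater, whatever its nonlinear resources, can asymptotically improve the number of channel uses by more than a factor of 4 for $\eta\le1/2$, or $2/\ln2$ at high loss. A second design needs no single photons or purification and has logarithmic cost in distance. With thermal noise, polylogarithmic cost is achievable whenever the links are not entanglement breaking.

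## I. Introduction

The transmission of an optical fibre falls exponentially with its length. Quantum repeaters overcome this by generating entanglement over short links and then connecting them [1]. Most designs protect one particular qubit encoding. A continuous variable (CV) repeater should protect whatever state occupies the mode. Gaussian operations alone cannot do this [2].

Dias and Ralph [3] built such a repeater by nesting CV teleportation and noiseless linear amplification. With ideal amplifiers, $M$ links behave as a channel of transmission $\sqrt\eta$, and the success probability falls as a power of $M$. Linear-optical amplifiers add truncation noise, which they evaluated for $M\le2$. They left open whether efficiency and low noise can coexist at larger distances, and whether this requires optical nonlinearities.

Later CV repeaters improved key and entanglement rates [4]. To our knowledge, none bounds the error for arbitrary inputs at arbitrary distance. Winnel et al. [5] approach the capacity of a lossy chain using non-demolition measurements of photon number. Mandal et al. [6] reach the energy-constrained quantum capacity of one link efficiently using general qudit gates. Both deliver finite-dimensional entanglement, which must still be converted into a channel for a field mode. The linear-optical converter of Andersen and Ralph [7], used for repeaters in Ref. [8], needs at least as many Bell pairs as the input has photons. Exponentially accurate conversion between a mode and qubits is known with Rabi interactions [9], which lie outside linear optics.

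In this paper we answer both questions of Ref. [3]. The main step is a linear-optical procedure in which each Bell pair, at constant cost, reveals one bit of the relative position of two distant modes while barely disturbing their total momentum. It draws on the preparation of grid states by phase estimation and from cat states [10]. Section II describes this procedure. Section III builds the repeater and gives the lower bound. Section IV removes the need for single photons, and Section V treats thermal noise. Detailed estimates are in the Appendix.

## II. The Error Correction Protocol

The nodes may prepare Gaussian states, apply Gaussian unitaries (including squeezers), perform homodyne detection and photon counting, store modes and communicate classically. We call this toolkit linear optics and, as in Ref. [3], take its components to be ideal. An *operation* is one preparation, one detection, or one unitary on at most two modes. Single photons are heralded from two-mode squeezed vacuum at constant mean cost.

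We use the controlled-sign gate of Knill, Laflamme and Milburn [11], which acts on two modes holding at most one photon each. Its success probability $P$ is independent of the input and can be fixed arbitrarily close to 1, at a mean cost depending only on $P$. Success is heralded and exact. Failure amounts to counting the photons in one or both modes, up to known phases. Single-qubit gates and measurements on dual-rail qubits are deterministic.

The error of a channel $\Lambda$ is the energy-constrained diamond distance
$$
\Delta_E(\Lambda)=\sup_\rho\tfrac12\|(\Lambda\otimes\mathrm{id})(\rho)-\rho\|_1 .
$$
Here $\rho$ is any state of the mode and a reference system with at most $E$ photons on average in the mode. Throughout,
$$
[x,p]=i,\qquad E\ge1,\qquad 0<\epsilon\le\tfrac14,\qquad c=\sqrt{2E+1},\qquad \ell=\ln(8/\epsilon).
$$

### A. Teleportation with a non-Gaussian resource

Let Alice and Bob hold modes $A$ and $B$. The observables
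$$u=x_A-x_B,\qquad w=p_A+p_B$$
commute. Suppose the parties have a classical estimate $\hat u$ of $u$. To teleport a mode $S$ [12], Alice measures $x_S-x_A$ and $p_S+p_A$. Bob displaces $B$ by the results and adds $\hat u$ to its position. The output quadratures are $x_S+\hat u-u$ and $p_S+w$.

For any resource state, Gaussian or not, the channel is therefore a random displacement by $\xi=(\hat u-u,w)$, independent of the input. A unitary $e^{iH}$ moves a pure state by trace distance at most $\langle H^2\rangle^{1/2}$, and every quadrature has second moment at most $c^2$. Purification and convexity give
$$
\Delta_E\le\big\langle\min(1,c|\xi|)\big\rangle. \tag{1}
$$

We start $A$ and $B$ in independent squeezed vacua with position variance $L^2/2$. Then $u$ and $w$ are centred Gaussians of variances $L^2$ and $L^{-2}$. For large $L$, $w$ is already small. It remains to learn $u$ without disturbing $w$.

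### B. Probing the relative position

Give Alice and Bob ancilla modes $a$ and $b$, with positions $y_a,y_b$ and momenta $q_a,q_b$. Let their state be supported on the two coherent states
$$
|\sigma\rangle=|i\sigma\alpha_a\rangle|{-i\sigma\alpha_b}\rangle,\qquad\sigma=\pm,
$$
where the amplitudes $\alpha_a,\alpha_b\ge\alpha$ are known. The wavefunctions are
$$
\pi^{-1/2}e^{-(y_a^2+y_b^2)/2}e^{i\sigma\vartheta/2},\qquad \vartheta=2\sqrt2(\alpha_ay_a-\alpha_by_b).
$$

A *probe of strength $t$* applies the local Gaussian gates $e^{ik_ax_Aq_a}$ and $e^{ik_bx_Bq_b}$, with $k_{a,b}=t/(2\sqrt2\alpha_{a,b})$. It then measures $y_a$ and $y_b$, with results $m_a$ and $m_b$. The gates shift $y_a\to y_a-k_ax_A$ and $y_b\to y_b-k_bx_B$, so the recorded phase is
$$
\theta=2\sqrt2(\alpha_am_a-\alpha_bm_b)=\vartheta-tu. \tag{2}
$$
Branch $\sigma$ multiplies the wavefunction of $AB$ by $e^{i\sigma(\theta+tu)/2}$ and by a Gaussian factor independent of $\sigma$. All these factors are functions of $x_A,x_B$. We may therefore treat $u$ as a classical random variable when computing its joint statistics with the outcomes.

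The probe changes $w$ to $w+k_aq_a+k_bq_b$. The added term is a quadrature of the mode proportional to $\alpha_ba+\alpha_ab$, which is in the vacuum in *both* branches. The disturbance is thus an independent centred Gaussian, with
$$
\text{variance}=\tfrac12(k_a^2+k_b^2)\le\frac{t^2}{8\alpha^2}. \tag{3}
$$

### C. One bit per Bell pair

Appendix A prepares a close approximation to the hybrid state
$$
|H\rangle=\tfrac1{\sqrt2}\big(|i\alpha_a\rangle|0\rangle+|{-i\alpha_a}\rangle|1\rangle\big)
$$
of a mode and a dual-rail qubit. The mean number of operations is independent of $\alpha$.

Suppose Alice and Bob share a Bell pair and each hold a hybrid state. Each applies a CNOT from their Bell qubit to their hybrid qubit and measures the latter. If either gate fails, they start the round again, since $A$ and $B$ have not been touched. Otherwise, after conditional $\pi$ phase shifts of the modes, they hold
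$$\tfrac1{\sqrt2}\big(|-\rangle|00\rangle+|+\rangle|11\rangle\big).$$

A probe leaves the qubits in $|00\rangle+e^{i(\theta+tu)}|11\rangle$. Bob measures his qubit in the $X$ basis, and Alice removes the known phases. She now holds $|0\rangle+e^{itu}|1\rangle$.

They perform $N$ such rounds with $t=2^jt_0$, for $j=N-1,\dots,0$. Alice measures each qubit as it arrives, following the semiclassical Fourier transform [13]. Put $d=2^N$ and $t_0=2\pi/(dh)$. The result is an estimate $\hat u\in h\{-d/2,\dots,d/2-1\}$ with
$$
\Pr(\hat u\,|\,u)=\Big|\frac1d\sum_{k=0}^{d-1}e^{ikt_0(u-\hat u)}\Big|^2. \tag{4}
$$
They then teleport the input. We choose
$$
N=\Big\lceil\log_2\frac{256\,c^2\ell^{3/2}}{\epsilon^2}\Big\rceil,\qquad h=\frac{\epsilon}{8c\ell},\qquad L=\frac{\sqrt{32}\,c}{\epsilon},\qquad\alpha=\frac{64\,\ell c^2}{\epsilon^2}. \tag{5}
$$

**Theorem 1.** *This protocol has $\Delta_E\le\epsilon$. On average it uses $N/P^2$ Bell pairs and $O(N)$ operations. Any protocol achieving $\Delta_E\le\epsilon$ from $N'$ Bell pairs, arbitrary local operations and classical communication has $N'>\log_2[E/(16\epsilon^2)]$.*

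The proof is in Appendices A–C. Since $N=\log_2(E/\epsilon^2)+O(\log\ell)$, linear optics attains the optimal entanglement cost to leading order. The input is never truncated or post-selected.

## III. The CV Quantum Repeater

Consider $M$ links, each a pure-loss channel of transmission $\eta$ directed from Alice towards Bob. One channel use is the transmission of one mode. We need exact end-to-end Bell pairs at a cost per link that does not grow with $M$. The following standard tools suffice.

*Links.* A node sends half of a dual-rail Bell pair, using the link twice. The receiver applies a controlled-sign gate between each rail and an ancilla qubit prepared in an $X$ eigenstate. Measuring the ancilla in the $X$ basis reveals whether the photon arrived, without revealing its rail. An exact Bell pair is heralded with probability $\eta P^2$.

*Connection.* Swapping directly would lose the whole chain whenever one gate failed. Instead we grow a linear cluster state along the chain, using the recovery rule of Ref. [14]. Take $P>1/2$, and suppose that a cluster of $2j$ qubits spans the first $j$ links.

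1. Generate a pair on link $j+1$ and rotate it to a two-qubit cluster. If $j=0$, this is the new cluster.
2. If $j\ge1$, node $j$ applies the controlled-sign gate between the last qubit of the cluster and its half of the new pair.
3. On success, the cluster spans $j+1$ links. On failure, discard the new pair and measure the last two cluster qubits in the $Z$ basis. Up to a known Pauli operator, this leaves an exact cluster on $j-1$ links.

When $j=M$, all inner qubits are measured in the $X$ basis. The end qubits then form an exact Bell pair, up to known single-qubit gates.

The index $j$ performs a biased random walk. After any visit to $j$, the probability of never returning is at least
$$P\Big(1-\frac{1-P}{P}\Big)=2P-1 .$$
The mean number of visits to $j$ is therefore at most $1/(2P-1)$, and each visit consumes one pair on link $j+1$. Combining this with Theorem 1, the mean number of uses of any link is at most
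$$
\frac{N}{P^2}\cdot\frac1{2P-1}\cdot\frac2{\eta P^2}.
$$
Each attempt takes a constant mean number of local operations. Choosing $P$ close to 1 proves our main result.

**Theorem 2.** *For every $\gamma>0$ and every $M$, there is a linear-optical repeater with $\Delta_E\le\epsilon$ that uses each link on average at most*
$$
\frac{(2+\gamma)N}{\eta}=\frac{2+\gamma}{\eta}\Big[\log_2\frac E{\epsilon^2}+O(\log\ell)\Big] \tag{6}
$$
*times. It terminates with probability one. Each node performs $O(N/\eta)$ operations on average and stores $O(1)$ modes, with constants depending only on $\gamma$. The required squeezing and detector resolution are independent of $M$ and $\eta$.*

The polynomial overhead of Ref. [3] is thus replaced by a constant, and its residual loss by an arbitrarily small error. Little further improvement is possible. Let $K=-\log_2(1-\eta)$ be the two-way capacity of a link [15].

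**Theorem 3.** *Let $0<\gamma\le1$ and $\epsilon\le\gamma/16$. Consider any repeater with $\Delta_E\le\epsilon$, allowing arbitrary local operations, unlimited energy and two-way classical communication. If its mean number of uses of some link is at most $\bar n$ for every input, then*
$$
\bar n\ge\frac{\log_2(E/\epsilon^2)+4\log_2\gamma-15}{(1+\gamma)K}. \tag{7}
$$

The proof is in Appendix C. As $\epsilon\to0$ and then $\gamma\to0$, the ratio of (6) to (7) tends to $2K/\eta$. This is at most 4 for $\eta\le1/2$, and tends to $2/\ln2\approx2.89$ at high loss.

## IV. Operation without single photons

The probe also gives a repeater closer to that of Ref. [3], in which every link is bridged by its own CV teleporter.

Neighbouring nodes each prepare a cat state (Appendix A). The left node taps off amplitude $1/2$ and sends it through the link. The right node taps off amplitude $\sqrt\eta/2$. The two beams meet on a 50:50 beamsplitter, and the attempt is accepted if exactly one photon is detected. This is nonlocal photon subtraction [16].

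For ideal cats, the detector that fires reveals the relative sign of the two amplitudes. After known phase shifts, the remaining modes are in the state
$$
\rho_{ab}\propto|+\rangle\langle+|\;+\;|-\rangle\langle-|\;\pm\; v\big(|+\rangle\langle-|+|-\rangle\langle+|\big),\qquad v=e^{-(1-\eta)/2}. \tag{8}
$$
The sign is known, and $v$ is the overlap of the two states of the lost light.

This state is mixed, but it need not be purified. Equation (3) holds for any $v$, so the loss adds nothing to $w$. It only lowers the visibility of the fringes from which $u$ is inferred, and classical averaging compensates for that. We probe with random strengths, following the idea of Ref. [17].

**Theorem 4.** *Independent CV teleporters on the $M$ links, prepared from the states (8) by Gaussian operations alone, achieve $\Delta_E\le\epsilon$. The mean number of channel uses and operations per link, including preparation of the states (8), is $O(\eta^{-1}\log(ME/\epsilon))$.*

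The proof is in Appendix D. All links are prepared in parallel, without nesting or qubit gates. In this design the cat amplitudes grow polynomially with $ME/(\epsilon\eta)$.

## V. Operation with thermal noise

Now let each link be a thermal-loss channel of transmission $\eta$ that turns the vacuum into a thermal state of mean photon number $\nu$. It is entanglement breaking exactly when $\nu\ge\eta$ [18]. Mele, Lami and Giovannetti showed that its two-way capacity is otherwise positive [19]. The same threshold governs linear-optical CV repeaters.

**Theorem 5.** *For fixed $\nu<\eta$, a linear-optical repeater achieves $\Delta_E\le\epsilon$ with a mean number of channel uses and operations per link that is polynomial in $\log(ME/\epsilon)$. For $\nu\ge\eta$, no repeater achieves $\Delta_E\le1/4$.*

The proof is in Appendix E.

## VI. Discussion

Optical nonlinearities are not needed for an efficient, low-noise CV repeater. Against pure loss, the mean cost per link can be independent of distance and logarithmic in energy and accuracy. The number of Bell pairs is optimal to leading order, and the number of channel uses is within a small factor of the optimum.

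We have not closed that factor. It comes from the dual-rail link step, and capacity-approaching distillation gives better entanglement rates when stronger local operations are available.

Our results concern ideal components and are far from present experiments. By Eq. (5), the two end nodes must resolve photon numbers of order $\ell^2E^2/\epsilon^4$, with correspondingly large squeezing. Storage times also grow with distance. Whether the same scaling survives inefficient photon counting and lossy memories remains open.

## Appendix

### A. Cat states and hybrid states

We use a form of generalized photon subtraction [20]. Set $n_0=\lceil\alpha^2+1/2\rceil$, and assume $\alpha\ge100$, as holds in all our applications.

Prepare a squeezed vacuum of position variance $16n_0$. Use a Gaussian gate to displace the position of a vacuum ancilla by $x$, and count the ancilla's photons. Outcome $n$ has Kraus operator $e^{-x^2/4}(x/\sqrt2)^n/\sqrt{n!}$.

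Bounding the Gaussian density of $x$ by its maximum gives
$$
\Pr(n<n_0)\le\frac1{4\sqrt{\pi n_0}}\sum_{n<n_0}\frac{\Gamma(n+\frac12)}{n!}=\frac{\Gamma(n_0+\frac12)}{2\sqrt{\pi n_0}\,\Gamma(n_0)}\le\frac1{2\sqrt\pi}.
$$
The mean count is $8n_0$, so $\Pr(n>40n_0)\le1/5$. We accept $n_0\le n\le40n_0$, which occurs with probability above $1/2$.

After a fixed squeezing correction, the wavefunction is proportional to $x^ne^{-x^2/4}$. Write the normalized state as $F=(f_++(-1)^nf_-)/\sqrt2$. Here $f_+$ is the normalized restriction to $x>0$, and $f_-(x)=f_+(-x)$.

With $a=(x+\partial_x)/\sqrt2$,
$$
(a-\sqrt n)f_+=\frac{(x-\sqrt{2n})^2}{2\sqrt2\,x}f_+ .
$$
In the state $f_+$, the variable $Y=x^2/2$ has a Gamma distribution of shape $n+\frac12$. Its moments give
$$
\|(a-\sqrt n)f_+\|^2=\Big\langle\frac{(\sqrt Y-\sqrt n)^4}{4Y}\Big\rangle\le\frac1{4n^2}\Big\langle\frac{(Y-n)^4}{Y}\Big\rangle=\frac{3n+2+\frac1{16n-8}}{4n^2}\le\frac1n .
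$$
The left side is the mean of the number operator displaced by $\sqrt n$. Hence the squared overlap of $f_+$ with the coherent state of amplitude $\sqrt n$ is at least $1-1/n$. The overlap is positive, so the two vectors differ in norm by at most $\sqrt{2/n}$. In terms of coherent states,
$$
\|F-C\|\le\frac2{\sqrt n},\qquad C=\frac{|\sqrt n\rangle+(-1)^n|{-\sqrt n}\rangle}{\sqrt2}. \tag{9}
$$

We will use the following fact. If $V$ is a contraction, the normalized vectors along $VF$ and $VC$ have trace distance at most $\|F-C\|/\|VC\|$.

The hybrid state is made much as in Ref. [21]. Tap amplitude $1/\sqrt2$ from the cat and mix it with $|1/\sqrt2\rangle$ on a 50:50 beamsplitter. With $\alpha_a=\sqrt{n-1/2}\ge\alpha$, the component of sign $s=\pm1$ becomes
$$
|s\alpha_a\rangle\,\big|\tfrac{1+s}2\big\rangle\big|\tfrac{1-s}2\big\rangle .
$$
The one-photon part of the last two coherent states is a dual-rail qubit encoding $s$, with amplitude $e^{-1/2}$.

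Interfere each of these rails with the matching rail of one half of a local Bell pair. Accept if exactly one photon emerges from each of the two beamsplitters. The Bell qubit contains exactly one photon, so this selects the one-photon part. It also teleports that part to the other Bell qubit with probability $1/2$.

Let $V$ be this heralded map, including its detection record. Then $\|VC\|^2=1/(2e)$, and known phase and Pauli corrections turn $VC$ into $|H\rangle$. By (9), the actual output is within trace distance
$$2\sqrt{2e/n}\le5/\alpha \tag{10}$$
of $|H\rangle$, and the success probability exceeds $1/6$. The mean number of operations is therefore an absolute constant.

### B. The error correction protocol

First take the hybrid states to be ideal. Let $R=dh/2=\pi/t_0$, so that $R\ge16c\sqrt\ell/\epsilon$. There are four contributions to the error.

*Range.* The Gaussian tail bound gives
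$$\Pr(|u|>R/2)\le2e^{-R^2/(8L^2)}\le2e^{-\ell}=\epsilon/4 .$$

*Resolution.* Let $\zeta\in[-R,R)$ equal $u-\hat u$ modulo $2R$. Given $u$, its possible values are spaced by $h$. By (4), each has probability at most $h^2/(4\zeta^2)$. For $z\ge h$, summing over both signs gives
$$\Pr(|\zeta|>z)\le\tfrac12\big(h^2/z^2+h/z\big)\le h/z .$$
Therefore
$$
\langle\min(1,c|\zeta|)\rangle\le ch\Big(1+\ln\frac1{ch}\Big)=\frac{\epsilon}{8\ell}(1+\ell+\ln\ell)\le\frac\epsilon4 .
$$
Suppose $|u|\le R/2$. If $|\zeta|<R/2$, then $\zeta=u-\hat u$. Otherwise $c|\zeta|\ge1$. In both cases $\min(1,c|u-\hat u|)\le\min(1,c|\zeta|)$.

*Back-action.* The probe strengths satisfy $\sum t^2\le4\pi^2/(3h^2)$. By (3) and (5),
$$
\langle w^2\rangle\le\frac1{L^2}+\frac{\pi^2}{6\alpha^2h^2}=\frac{\epsilon^2}{c^2}\Big(\frac1{32}+\frac{\pi^2}{384}\Big)\le\frac{\epsilon^2}{16c^2}.
$$
Thus $c\langle|w|\rangle\le\epsilon/4$. Equation (1) now bounds the error with ideal hybrid states by $3\epsilon/4$.

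*Imperfect ancillas.* Gate success is independent of the input, so only the $2N$ hybrid states in successful rounds affect the output. By (10), they add an error of at most $10N/\alpha$. Put $X=\ell c^2/\epsilon$, which exceeds 41. Then $\alpha=64X/\epsilon$ and $N\le9+2\log_2X\le1.6X$, so $10N/\alpha\le\epsilon/4$.

The total error is at most $\epsilon$. Each round consumes $1/P^2$ Bell pairs and $O(1)$ operations on average. This proves the achievability part of Theorem 1. ∎

### C. Lower bounds

Suppose $\Delta_E(\Lambda)\le\epsilon$, and fix $\lambda$ with $2\epsilon\le\lambda<1$. Set
$$\mu=2\epsilon^2/\lambda^2\le\tfrac12,\qquad D=\lfloor2E/\mu\rfloor+1>E\lambda^2/\epsilon^2 .$$
Let $|\Phi\rangle=D^{-1/2}\sum_{n<D}|n\rangle|n\rangle$. Let $|o\rangle=|0\rangle|{\perp}\rangle$, where the reference state $|{\perp}\rangle$ is orthogonal to those appearing in $\Phi$. The input $\sqrt{1-\mu}\,|o\rangle+\sqrt\mu\,|\Phi\rangle$ has mean photon number $\mu(D-1)/2\le E$. Call the output $\rho$.

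Since $\Lambda$ does not act on the reference,
$$\langle o|\rho|o\rangle\le1-\mu,\qquad\langle\Phi|\rho|\Phi\rangle=\mu\mathcal F,$$
where $\mathcal F=\langle\Phi|(\Lambda\otimes\mathrm{id})(|\Phi\rangle\langle\Phi|)|\Phi\rangle$. Testing with the norm-one observable $|o\rangle\langle\Phi|+|\Phi\rangle\langle o|$ gives
$$\mathrm{Re}\langle o|\rho|\Phi\rangle\ge\sqrt{\mu(1-\mu)}-\epsilon .$$
The Cauchy–Schwarz inequality then yields
$$
\sqrt{\mathcal F}\ge1-\frac{\epsilon}{\sqrt{\mu(1-\mu)}}\ge1-\lambda. \tag{11}
$$

A protocol using $N'$ Bell pairs produces states of Schmidt number at most $2^{N'}$, so $\mathcal F\le2^{N'}/D$. Taking $\lambda=1/2$ gives $2^{N'}>E/(16\epsilon^2)$, which completes Theorem 1.

For Theorem 3 we use the strong converse of Wilde, Tomamichel and Berta [22, Corollary 25]. It states that if $n$ uses of a pure-loss channel, assisted by local operations and two-way classical communication, produce a maximally entangled state of rank $D$ with fidelity $f$, then
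$$
\log_2D\le nK+\log_26+2\log_2\frac{2-f}{f}. \tag{12}
$$

Take $\lambda=\gamma/8$, so that $\mathcal F\ge1-\gamma/4$. Merge the nodes on each side of the chosen link into one party. Run the repeater on half of $\Phi$, aborting if it needs more than $n=\lfloor(1+\gamma)\bar n\rfloor$ uses of that link. By Markov's inequality, the abort probability is at most $1/(1+\gamma)\le1-\gamma/2$. The resulting fidelity is thus $f\ge\gamma/4$, and (12) gives
$$
\log_2\frac{E\gamma^2}{64\epsilon^2}\le(1+\gamma)\bar nK+\log_2\frac{384}{\gamma^2}.
$$
Since $64\cdot384<2^{15}$, this implies (7). ∎

### D. The repeater without single photons

Set
$$
r=\frac{\epsilon}{4cM},\qquad L=r^{-2},\qquad N_1=\lceil128\ln(513\,r^{-6})\rceil,
$$
$$
\alpha=\max\Big\{\frac{\sqrt{512N_1}}{r^{3}},\ \frac{20MN_1}{\epsilon\sqrt\eta}\Big\}.
$$
On each link, perform $N_1$ probes with the states (8). Draw the strengths $t_j$ independently and uniformly from $[32/r,64/r]$.

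First take the states (8) to be exact. Their position density is proportional to $e^{-y_a^2-y_b^2}(1\pm v\cos\vartheta)$. When the sign is negative, shift $\vartheta$ and $\theta$ by $\pi$. With $\omega=e^{-2(\alpha_a^2+\alpha_b^2)}$, Gaussian integration gives
$$
\langle e^{i\vartheta}\rangle=\frac{\frac v2(1+\omega^4)\pm\omega}{1\pm v\omega},
$$
which is within $3\omega\le3e^{-4\alpha^2}$ of $v/2$.

Let $\hat u$ maximize
$$S(z)=\frac1{N_1}\sum_j\cos(\theta_j+t_jz)$$
over the multiples of $r/128$ with $|z|\le2r^{-3}$. There are at most $513r^{-4}$ such points.

Condition on $u$ with $|u|\le r^{-3}$, and on the heralding records. By (2), the summands are independent, with means within $3e^{-4\alpha^2}$ of $\frac v2\langle\cos t(z-u)\rangle_t$. For the grid point $z_0$ nearest to $u$, the average over $t$ is at least $\cos\frac14>0.968$. For $|z-u|>r/2$, its modulus is at most $1/8$.

Since $v>0.6$, the mean of $S(z_0)-S(z)$ is at least $1/4$ for every such $z$. The terms of this difference lie in $[-2,2]$. Hoeffding's inequality and a union bound give
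$$\Pr\big(|\hat u-u|>r/2\big)\le513\,r^{-4}e^{-N_1/128}\le r^2 .$$

Chebyshev's inequality gives $\Pr(|u|>r^{-3})\le r^2$. By (3),
$$\langle w^2\rangle\le r^4+\frac{512N_1}{\alpha^2r^2}\le2r^4,$$
so $\Pr(|w|>r/2)\le8r^2$. Each link therefore has $|\xi|\le r$, except with probability $10r^2\le r$. The displacements of successive teleporters add. By (1), the end-to-end error is at most $Mr(c+1)\le\epsilon/2$.

Finally we restore the actual cats. By (9), the product of two of them is within $5/\alpha$ in norm of the ideal vector. The ideal heralded vector has squared norm at least
$$\tfrac\eta2e^{-\eta/2}\big(1-e^{-4\alpha^2}\big)\ge0.3\,\eta .$$
Each heralded state, with its record, is therefore within trace distance $10/(\alpha\sqrt\eta)$ of the ideal one. The actual success probability is at least $(\sqrt{0.3\eta}-5/\alpha)^2\ge\eta/4$.

The $MN_1$ heralded states add an error of at most $\epsilon/2$. Each link is used at most $4N_1/\eta$ times on average, with $O(1)$ mean operations per use. This proves Theorem 4. ∎

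### E. Thermal noise

The link equals a pure loss of transmission $\eta'=\eta/G$ followed by a quantum-limited amplifier of gain $G=1+\nu$. Restricted to outputs with at most one photon, it acts as
$$
|0\rangle\langle0|\mapsto\frac{|0\rangle\langle0|}{G}+\frac{\nu|1\rangle\langle1|}{G^2},\qquad
|1\rangle\langle0|\mapsto\frac{\sqrt{\eta'}}{G^{3/2}}|1\rangle\langle0|,
$$
$$
|1\rangle\langle1|\mapsto\frac{1-\eta'}{G}|0\rangle\langle0|+\frac{\eta'+(1-\eta')\nu}{G^2}|1\rangle\langle1| .
$$

In the link step of Section III, first apply a unit-gain quantum scissor [23] to each received rail. Up to a constant factor, this is the projector onto zero or one photon. The arrival test then projects onto one photon in total. The heralded map on the dual-rail qubit is proportional to
$$
\rho\mapsto\eta'\rho+(1-\eta')\nu\,\mathrm{tr}(\rho)\,I .
$$
It produces a Werner state, whose fidelity exceeds $1/2$ exactly when $\eta'>(1-\eta')\nu$. This is equivalent to $\eta>\nu$.

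For $\eta>\nu$, a fixed number of recurrence steps [24] lowers the infidelity to $\delta\le1/20$. Next take four Bell-diagonal pairs. Check the bit parities of pairs $(1,2)$ and $(3,4)$, and then the phase parity of the two survivors. Every error confined to one pair is rejected, so
$$\delta\mapsto\delta'\le\frac{6\delta^2}{1-4\delta}\le10\delta^2 .$$
Each such level multiplies the mean linear-optical cost by a constant. Reaching infidelity $\delta_*$ takes $O(\log\log(1/\delta_*))$ levels, at a cost polynomial in $\log(1/\delta_*)$.

Now run Section III with these pairs and target error $\epsilon/2$. Which gates succeed is independent of the states. The noisy pairs therefore add an error of at most $\delta_*$ times the mean number consumed, which is $O(MN)$. Choosing $\delta_*$ to be a small constant times $\epsilon/(MN)$ proves the first claim of Theorem 5.

If $\nu\ge\eta$, no entanglement can be created across a link. The argument of Appendix C applies with $N'=0$, and $\Delta_E\le1/4$ would imply $E<1$, a contradiction. ∎
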